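# A Short Proof of the Topological Criteria for Finite-Precision Hypothesis Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boeken, Skapinakis, Genin and Mooij proved that two disjoint hypotheses about an i.i.d. sample from a separable metric space admit a consistent test with open decision regions exactly when both are $F_\sigma$ in the weak topology on their union. We give a short proof at the same generality. The test lists the closed sets that make up the hypotheses and reports the label of the first one that is close to the empirical measure. Its analysis takes one application of Hoeffding's inequality and one of the triangle inequality. The errors are summable, so strong consistency needs no separate argument. Placing a closed null hypothesis first in the list gives uniform error control under the null. We also recover the criteria for two-sided error control and for bounded precision.

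## 1 Introduction

Which pairs of statistical hypotheses can be told apart as data accumulate? Boeken et al. (2026) answer this question for tests that can be evaluated from measurements of finite precision: both hypotheses must be countable unions of relatively closed sets. Necessity takes a few lines. Their proof of sufficiency builds a test in several layers, and our purpose is to replace these layers by a single formula.

The idea can be seen in a coin with bias $p\in[0,1]$ and the hypotheses
$$H_0: p\in\mathbb Q,\qquad H_1: p\in\mathbb Q+\sqrt2 .$$
List all candidate values of $p$, and report the class of the first one that lies in a shrinking confidence interval. Eventually the interval contains the true value and excludes its finitely many predecessors.

The same reasoning works with closed sets in place of points, because a finite union of closed sets stays away from any point outside it. One only needs a confidence ball, of a radius that does not depend on the true distribution, in a metric for the weak topology. Section 2 constructs such a metric. Section 3 states and proves the main theorem (Theorem 1) and its three companions. The proof of Theorem 1 consists of Lemma 1 and Section 3.1.1.

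### 1.1 Finite-precision tests

Throughout, $(\mathcal X,d)$ is a separable metric space, $\mathcal X^n$ carries the maximum metric $d_\infty$, and $\mathcal P(\mathcal X)$ is the set of Borel probability measures on $\mathcal X$. We fix disjoint sets $H_0,H_1\subseteq\mathcal P(\mathcal X)$ and put $W:=H_0\cup H_1$. The distance to an empty set is $\infty$.

**Definition** (Boeken et al., 2026). A *finite-precision test (FP-test)* is a sequence of maps $\varphi_n:\mathcal X^n\to\{0,1,2\}$ for which the regions $\{\varphi_n=0\}$ and $\{\varphi_n=1\}$ are open. The value $2$ means that no decision is made. The test is a *bounded-precision test (BP-test)* if the $d_\infty$-distance between the two regions has a positive lower bound independent of $n$.

A test is called

- *weakly consistent* if $P^n(\varphi_n\ne i)\to0$,
- *strongly consistent* if $P^\infty(\varphi_n=i\text{ for all large }n)=1$,
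- *summably consistent* if $\sum_nP^n(\varphi_n\ne i)<\infty$,

in each case for both $i\in\{0,1\}$ and all $P\in H_i$. Summable consistency implies strong consistency by the Borel–Cantelli lemma, and strong consistency implies weak consistency.

### 1.2 Related literature

The $F_\sigma$ criterion goes back to Dembo and Peres (1994). For measurable tests on $\mathbb R^d$ they proved that it is sufficient, and that it is necessary under an integrability condition on densities. Nobel (2006) extended sufficiency to countable unions of uniformly ergodic families. As we recall it, his tests are continuous functions of the sample, which already yields open regions in his setting. Ramdas (2026) characterises the related notion of sequential testability with power one, for measurable tests.

Boeken et al. (2026), following Genin and Kelly (2017), prove sufficiency in four steps:

1. They write each weakly open set as a countable union of finite intersections of sets $\{P:P(A)>q\}$.
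2. They construct an FP-test for each set $\{P:P(A)>q\}$.
3. They combine these tests, sharing out the error, to test a closed set against its complement.
4. They combine the resulting tests once more to handle $F_\sigma$ sets.

A separate majority-vote argument relates the different modes of consistency.

Another route, for measurable tests, is taken by Ermakov (2017) and by Wu and Santhanam (2020), who use it for an elementary proof of the Dembo–Peres theorem. One exhausts the hypotheses by nested pairs that are uniformly distinguishable, constructs a test for each pair, and chooses sample sizes at which to switch tests.

The proof below has no auxiliary tests to combine or switch between. It also uses the closed sets as given: sets belonging to opposite hypotheses may be at distance zero.

Its ingredients are classical. Choosing the first candidate compatible with the data is the identification by enumeration of Gold (1967), and Cover (1973) used this idea for coins. The same priority pattern appears in step 4 above and in the coin example of Boeken et al. Countable families of test functions for weak convergence are due to Varadarajan (1958). Testing by a uniformly consistent distance is due to Hoeffding and Wolfowitz (1958), and Ryabko (2019) uses distances to hypotheses in a countably generated metric for stationary processes.

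Our contribution is the direct combination of these ideas for FP-tests. The necessity arguments, and the first two implications of Theorem 4, are essentially those of Boeken et al. Our comparison with Dembo and Peres and with Nobel rests on their results and on later accounts, and we claim no priority for the first-index rule itself.

### 1.3 The weak topology

Topological terms for measures refer to the weak topology. We use three textbook facts, valid for every separable metric space.

- The weak topology is metrised by $d_{BL}(P,Q):=\sup_f|\int f\,d(P-Q)|$, where $f$ ranges over the 1-Lipschitz functions with $|f|\le1$ (Bogachev, 2007, Theorem 8.3.2).
- $Q_j\to P$ if and only if $\liminf_jQ_j(G)\ge P(G)$ for every open $G$ (the portmanteau theorem; Billingsley, 1999, Theorem 2.1).
- If $Q_j\to P$, then $Q_j^n\to P^n$ for every $n$ (Billingsley, 1999, Theorem 2.8).

Together they show that
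$$\{P: P^n(G)\le c\}\ \text{ is closed for every open }G\subseteq\mathcal X^n\text{ and every }c\in\mathbb R. \tag{1}$$

## 2 Preliminaries on empirical measures

For $x\in\mathcal X^n$, let $\hat P_x:=\frac1n\sum_{j=1}^n\delta_{x_j}$. The definition of $d_{BL}$ gives
$$d_{BL}(\hat P_x,\hat P_y)\le d_\infty(x,y). \tag{2}$$
In general, empirical measures do not converge in $d_{BL}$ at a distribution-free rate. They do in a smaller metric with the same topology.

**Lemma 1.** *There is a metric $\rho\le d_{BL}$ on $\mathcal P(\mathcal X)$ such that*

*(a) $\rho(Q_j,P)\to0$ implies $Q_j\to P$ weakly;*

*(b) $P^n\big(\rho(\hat P_x,P)\ge t\big)\le 2/(e^{2nt^2}-1)$ for all $P$, all $n$ and all $t>0$.*

*Proof.* Take a countable base of $\mathcal X$ that is closed under finite unions. List it as $U_1,U_2,\dots$, repeating each member infinitely often, and put
$$g_k(z):=\min\{1/k,\ d(z,\mathcal X\setminus U_k)\},\qquad \rho(P,Q):=\max_{k\ge1}\Big|\int g_k\,d(P-Q)\Big| .$$
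Each $g_k$ is 1-Lipschitz with values in $[0,1/k]$. So the maximum exists, and $\rho$ is a pseudometric with $\rho\le d_{BL}$. That it separates points follows from (a), applied to a constant sequence.

(a) Let $G$ be open and let $U\subseteq G$ belong to the base. Whenever $U_k=U$ we have $kg_k\le\mathbf 1_G$, and hence $\liminf_jQ_j(G)\ge\int kg_k\,dP$. Along these indices $kg_k\uparrow\mathbf 1_U$, so $\liminf_jQ_j(G)\ge P(U)$. Since $G$ is an increasing union of such sets $U$, we get $\liminf_jQ_j(G)\ge P(G)$, and the portmanteau theorem applies.

(b) An average of $n$ i.i.d. variables with values in $[0,b]$ deviates from its mean by $t$ or more with probability at most $2e^{-2nt^2/b^2}$ (Hoeffding, 1963). Taking $b=1/k$ and summing over $k$ gives the bound
$$\sum_{k\ge1}2e^{-2nk^2t^2}\le\sum_{k\ge1}2e^{-2nkt^2}=\frac{2}{e^{2nt^2}-1}.\qquad\square$$

Given $\alpha>0$, put $\varepsilon_n:=\frac{\alpha}{n(n+1)}$ and $r_n:=\sqrt{\frac1{2n}\ln(1+2/\varepsilon_n)}$. Then $\sum_n\varepsilon_n=\alpha$ and $r_n\to0$, and part (b) becomes
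$$P^n\big(\rho(\hat P_x,P)\ge r_n\big)\le\varepsilon_n\qquad\text{for all }P\text{ and }n. \tag{3}$$

## 3 Main results

**Theorem 1.** *The following are equivalent:*

1. *there is a weakly consistent FP-test;*
2. *there is a summably, and hence strongly, consistent FP-test;*
3. *$H_0$ and $H_1$ are $F_\sigma$ in $W$.*

**Theorem 2.** *For $i\in\{0,1\}$, the following are equivalent:*

1. *there is a weakly consistent FP-test with $\limsup_n\sup_{P\in H_i}P^n(\varphi_n=1-i)<1$;*
2. *for every $\alpha>0$ there is a summably consistent FP-test with $P^n(\varphi_n\ne i)\le\frac{\alpha}{n(n+1)}$ for all $P\in H_i$ and all $n$;*
3. *$H_i$ is closed in $W$.*

**Theorem 3.** *The following are equivalent:*

1. *there is a weakly consistent FP-test with $\limsup_n\sup_{P\in H_i}P^n(\varphi_n=1-i)<1$ for both $i$;*
2. *for every $\alpha>0$ there is a summably consistent FP-test with $P^n(\varphi_n=1-i)\le\frac{\alpha}{n(n+1)}$ for both $i$, all $P\in H_i$ and all $n$;*
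3. *$H_0$ and $H_1$ are clopen in $W$.*

We say that $W$ has the *uniform Glivenko–Cantelli property* if $\sup_{P\in W}\mathbb E_{P^n}\,d_{BL}(\hat P_x,P)\to0$.

**Theorem 4.** *Each of the following statements implies the next:*

1. *$d_{BL}(H_0,H_1)>0$ and $W$ has the uniform Glivenko–Cantelli property;*
2. *there is a BP-test with $\sup_{P\in H_i}P^n(\varphi_n\ne i)\to0$ for both $i$;*
3. *the closures of $H_0$ and $H_1$ in $\mathcal P(\mathcal X)$ are disjoint.*

*If $W$ has compact closure, then it has the uniform Glivenko–Cantelli property and the three statements are equivalent.*

These contain the four theorems of Section 3 of Boeken et al. (2026). In Theorems 1–3, each of their formulations of consistency and error control (weak, strong or summable, and asymptotic or finite-sample) is implied by clause 2 and implies clause 1. The equivalence of those formulations therefore comes out of the proofs. The last assertion of Theorem 4 does not need their assumption that $\mathcal X$ is complete.

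### 3.1 Proofs

#### 3.1.1 Proof of Theorem 1

**1 ⟹ 3.** For $P\in W$, the probability $P^n(\varphi_n=1-i)$ tends to $0$ if $P\in H_i$ and to $1$ otherwise. Hence
$$H_i=\bigcup_{N\ge1}\bigcap_{n\ge N}\{P\in W:P^n(\varphi_n=1-i)\le1/2\},$$
which is $F_\sigma$ in $W$ by (1).

**3 ⟹ 2.** Write $H_0=F_1\cup F_3\cup\cdots$ and $H_1=F_2\cup F_4\cup\cdots$ with every $F_m$ closed in $W$. Put $C_0:=\emptyset$ and $C_m:=F_1\cup\dots\cup F_m$, and define
$$A_{n,m}:=\big\{x\in\mathcal X^n:\ \rho(\hat P_x,C_m)<r_n<\rho(\hat P_x,C_{m-1})\big\}.$$
These sets are open, by (2) and $\rho\le d_{BL}$. For fixed $n$ they are disjoint, because $\rho(\hat P_x,C_m)$ is non-increasing in $m$. So
$$\varphi_n(x):=\begin{cases}0&\text{if }x\in A_{n,m}\text{ for some odd }m,\\ 1&\text{if }x\in A_{n,m}\text{ for some even }m,\\ 2&\text{otherwise}\end{cases}$$
is an FP-test.

Let $P\in H_i$ and let $m$ be the least index with $P\in F_m$, so that $\varphi_n=i$ on $A_{n,m}$. The set $C_{m-1}$ is closed in $W$ and does not contain $P$, so $\Delta_P:=\rho(P,C_{m-1})>0$ by Lemma 1(a). If $2r_n\le\Delta_P$ and $\rho(\hat P_x,P)<r_n$, then
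$$\rho(\hat P_x,C_m)\le\rho(\hat P_x,P)<r_n<\Delta_P-\rho(\hat P_x,P)\le\rho(\hat P_x,C_{m-1}),$$
that is, $x\in A_{n,m}$. By (3),
$$P^n(\varphi_n\ne i)\le\varepsilon_n\qquad\text{whenever }2r_n\le\Delta_P. \tag{4}$$
Since $r_n\to0$ and $\sum_n\varepsilon_n<\infty$, the test is summably consistent.

**2 ⟹ 1** is immediate. $\square$

#### 3.1.2 Proof of Theorem 2

By symmetry, let $i=0$.

**1 ⟹ 3.** Choose $c<1$ and $N$ such that $P^n(\varphi_n=1)\le c$ for all $P\in H_0$ and $n\ge N$. Under $H_1$ this probability tends to $1$. Hence $H_0=\bigcap_{n\ge N}\{P\in W:P^n(\varphi_n=1)\le c\}$, which is closed in $W$ by (1).

**3 ⟹ 2.** The set $H_1$ is open in the metrisable space $W$, and so is $F_\sigma$. Use the test of Theorem 1 with $F_1=H_0$. Every $P\in H_0$ then has $m=1$ and $\Delta_P=\infty$, so (4) holds for all $n$.

**2 ⟹ 1** is immediate. $\square$

#### 3.1.3 Proof of Theorem 3

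**1 ⟹ 3.** Both hypotheses are closed in $W$ by Theorem 2, and each is the complement of the other.

**3 ⟹ 2.** For $i\in\{0,1\}$, let $\varphi_n(x):=i$ if $\rho(\hat P_x,H_i)<r_n<\rho(\hat P_x,H_{1-i})$, and let $\varphi_n(x):=2$ otherwise. The two regions are open and disjoint. Suppose that $P\in H_i$ and $\rho(\hat P_x,P)<r_n$. Then $\varphi_n(x)\ne1-i$. Moreover, $\varphi_n(x)=i$ as soon as $2r_n\le\rho(P,H_{1-i})$, and this distance is positive by Lemma 1(a). Now apply (3).

**2 ⟹ 1** is immediate. $\square$

#### 3.1.4 Proof of Theorem 4

**1 ⟹ 2.** Choose $\gamma>0$ with $2\gamma<d_{BL}(H_0,H_1)$. Let $\varphi_n(x):=i$ if $d_{BL}(\hat P_x,H_i)<\gamma$, and let $\varphi_n(x):=2$ if this holds for neither $i$. By (2), the regions are open and at distance at least $d_{BL}(H_0,H_1)-2\gamma$. For $P\in H_i$, Markov's inequality gives
$$P^n(\varphi_n\ne i)\le P^n\big(d_{BL}(\hat P_x,P)\ge\gamma\big)\le\gamma^{-1}\,\mathbb E_{P^n}d_{BL}(\hat P_x,P),$$
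which tends to $0$ uniformly in $P$.

The errors of this test are also uniformly summable. If changing one of $n$ independent arguments changes a function $f$ by at most $c$, then $\Pr(f-\mathbb Ef\ge t)\le e^{-2t^2/(nc^2)}$ (McDiarmid, 1989). Taking $c=2/n$ and $t=\gamma/2$ bounds the error by $e^{-n\gamma^2/8}$ once the expectation above is at most $\gamma/2$.

**2 ⟹ 3.** Choose $n$ such that $P^n(\varphi_n=i)\ge2/3$ for both $i$ and all $P\in H_i$. The closures $K_i$ of the regions $\{\varphi_n=i\}$ are disjoint, since the test has bounded precision. So the two sets $\{P:P^n(K_i)\ge2/3\}$ are disjoint. They contain $H_0$ and $H_1$ respectively, and they are closed by (1), applied to the complement of $K_i$.

**Compact closure.** Disjoint compact sets are at positive distance, so it remains to prove the uniform Glivenko–Cantelli property. Fix $\eta>0$. There is a $t>0$ such that $P\in W$ and $\rho(Q,P)<t$ imply $d_{BL}(Q,P)<\eta$.

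Indeed, suppose that $P_j\in W$ and $Q_j$ satisfy $\rho(Q_j,P_j)\to0$ and $d_{BL}(Q_j,P_j)\ge\eta$. Along a subsequence, $P_j$ converges to some $P$. Then $\rho(Q_j,P)\to0$, so $Q_j\to P$ by Lemma 1(a). This forces $d_{BL}(Q_j,P_j)\to0$, a contradiction.

Since $d_{BL}\le2$, it follows from (3) that $\sup_{P\in W}\mathbb E_{P^n}d_{BL}(\hat P_x,P)\le\eta+2\varepsilon_n$ whenever $r_n\le t$. As $\eta$ was arbitrary, the property holds. $\square$

## 4 Discussion

The construction shows when the test becomes reliable. If $2r_n\le\Delta_P$ for all $n\ge N$, then by (4) the probability of any error or suspension from time $N$ onwards is at most $\alpha/N$. Thus $P$ enters this bound only through its distance to the earlier closed sets, and uniform error control under a closed null is the case in which there are no earlier sets.

Boeken et al. observe that their tests require a subbasis representation of the hypotheses, which may be hard to find. No such representation is needed here. For a closed null, the test accepts when $\rho(\hat P_x,H_0)<r_n$, and the choice $F_1=H_0$, $C_2=W$ gives a test that rejects when $\rho(\hat P_x,W)<r_n<\rho(\hat P_x,H_0)$. The argument of Section 3.1.1 covers this choice, since it uses only that the sets $C_{m-1}$ are closed. Computing these distances can still be difficult, and we do not address that problem.
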